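\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=0.95in,vmargin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\gF}{\mathfrak F}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm i}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wre}{W^{\mathrm{re}}}
\newcommand{\Hre}{\HH_\lambda^{\mathrm{re}}}
\newcommand{\Zre}{Z_\lambda^{\mathrm{re}}}
\newcommand{\zcl}{z_{\mathrm{cl}}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\numberwithin{equation}{section}
\theoremstyle{plain}
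\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{\z@}%
  {0.8\baselineskip}{-0.5em}{\normalfont\bfseries}}
\makeatother

\title[A short derivation of the fractional Bessel Gibbs measure]
{A short derivation of the fractional Bessel Gibbs measure from the Bose gas in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nam, Zhu and Zhu proved that the renormalized Bose gas on $\T^2$ with pair potential
$\widehat v_\beta(k)=\langle k\rangle^{-\beta}$, $\frac32<\beta\le2$, converges at high temperature
to a classical Gibbs measure, in the sense of the relative free energy and of all reduced density
matrices. We give a short proof, valid for every $\beta>0$. The singular part of the potential is
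positive and has a small integral, so it can be dropped in the lower bound on the free energy. The
rest is handled by the Golden--Thompson inequality and one variance computation. A mixture of coherent
states gives the matching upper bound and approximates the Gibbs state in trace norm. No momentum
localization, correlation inequality, commutator estimate or de Finetti theorem is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\paragraph{Background and motivation.}
A weakly coupled Bose gas at temperature $\lambda^{-1}$ behaves, as $\lambda\downarrow0$, like a
classical random field whose law is a nonlinear Gibbs measure. The rigorous study of this limit began
with \cite{LNR15,FKSS17}. In two and three dimensions it requires a Wick renormalization. It was
established there for regular pair potentials in \cite{LNR21,FKSS22}, and for potentials of shrinking
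range in, among others, \cite{FKSS25,NZZ25,Lia26b}.

We consider a potential that is fixed but unbounded, namely the kernel $v_\beta$ of
$(1-\Delta)^{-\beta/2}$ on $\T^2$. Its Fourier coefficients are
\[
\widehat v_\beta(k)=\langle k\rangle^{-\beta},\qquad \langle k\rangle=(1+|k|^2)^{1/2},\qquad k\in\Z^2 .
\]
It has a logarithmic singularity at the origin if $\beta=2$, and a singularity $|x|^{\beta-2}$ if
$\beta<2$. Nam, R.~Zhu and X.~Zhu \cite{NZZ26} derived the classical limit for $\frac32<\beta\le2$.
The purpose of this paper is to prove their theorem in a few pages.

\paragraph{The quantum model and the derivation problem.}
The gas is described by the state
\[
\Gamma_\lambda=(\Zre)^{-1}e^{-\lambda\dG(h)-\Wre},\qquad h=1-\Delta,
\]
on bosonic Fock space. On $n$ particles, $\Wre$ is $\lambda^2\sum_{i<j}v_\beta(x_i-x_j)$ plus a
counterterm that is affine in $n$. The expected limit is
\[
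\d\nu=\zcl^{-1}e^{-D}\d\mu_0,\qquad
D(u)=\frac12\iint v_\beta(x-y):\!|u(x)|^2\!:\;:\!|u(y)|^2\!:\d x\d y,
\]
where $\mu_0$ is the complex Gaussian measure with covariance $h^{-1}$. Theorem~\ref{thm:main} says
that the relative free energy tends to $-\log\zcl$, and that the rescaled reduced density matrices
tend to the correlation operators of $\nu$ in Hilbert--Schmidt norm.

\paragraph{Why a short proof is possible.}
For $\beta\le2$ we have $v_\beta(0)=\infty$, so $\Wre$ cannot be completed to a square. In
\cite{NZZ26} this obstacle is overcome in momentum space. Two cutoffs produce three high-frequency
remainders, which are controlled through the correlation inequality of \cite{DNN25} and double
commutator estimates. We stay in position space and use three facts instead.

First, $v_\beta$ is an average of heat kernels. The short times contribute a nonnegative function with
a polynomially small integral. The counterterm grows only logarithmically in $\lambda$, so this part
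can be discarded in a lower bound. What is left is a square, up to a negligible self-energy.

Second, the Golden--Thompson inequality bounds the partition function by the expectation, in the
\emph{free} state, of a function of the particle positions. The free state is an exact Gaussian
mixture of coherent states, and in a coherent state the empirical density is close to the classical
density. Thus no correlation of the interacting state has to be estimated.

Third, all errors are polynomially small, while the rescaled particle number is of logarithmic size.
A trace-norm approximation of the state therefore passes directly to the reduced density matrices.

\paragraph{Relation to previous works.}
The model and the theorem for $\frac32<\beta\le2$ are those of \cite{NZZ26}. The closest method is
Liang's upper-symbol approach \cite{Lia26a,Lia26b}, which treats classical field limits by combining
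upper symbols, that is, mixtures of coherent states, with relative entropy. We follow this general
scheme. We claim no novelty for it, or for the use of the particle statistics of coherent states
within it. The results of \cite{Lia26b} concern potentials of shrinking range that are finite at the
origin, so they do not cover $v_\beta$. They reach the density matrices through kernel comparison and
weighted correlation estimates, neither of which is needed here. Our contribution is the reduction of
the singular interaction to a square (Proposition~\ref{prop:stability}) and the short comparison that
this permits (Proposition~\ref{prop:lower}).

The individual ingredients are classical. Bounding a pair potential from below by a bounded potential
of positive type goes back to Onsager \cite{Ons39} and Fisher--Ruelle \cite{FR66}. The heat-kernel
formula for $v_\beta$ is used in \cite[Lemma~A.1]{NZZ26} to prove positivity. The representation of
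the free state is due to Glauber and Sudarshan \cite{Gla63,Sud63}. The resulting description of the
particle positions as a Poisson process with random intensity is in \cite{Mac75}; see \cite{DNR26} for
an interacting gas in another regime. Berezin--Lieb type bounds on the relative entropy entered the
subject in \cite{LNR15}. The passage from states to density matrices by Pinsker's inequality and
moments of the particle number follows \cite{LNR21,NZZ26}.

\begin{remark}[Range of exponents]
The range $\beta\le\frac32$ is left open in \cite[Remark~1.2]{NZZ26}. Below, the value of $\beta$
matters only in the bound on $\eps$ in Lemma~\ref{lem:split} and in the convergence of the sum
\eqref{eq:majorant}. Both are available for every $\beta>0$.
\end{remark}

\section{Setting and main result}

In this section we define the quantum and classical models and state the theorem. We fix $\beta>0$ and
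write $v=v_\beta$. The parameter $\lambda>0$ is always sufficiently small. Constants $C$ depend only on
$\beta$, and constants $C_k$ also on $k$. We set
\[
L:=1+|\log\lambda|,\qquad \eta:=\lambda^{\min\{\beta,1\}/4}L^2 .
\]

\subsection{Many-body framework}
Let $\T^2=(\mathbb R/2\pi\Z)^2$ and $\gH=L^2(\T^2)$, with the orthonormal basis
$e_p(x)=(2\pi)^{-1}e^{\ii p\cdot x}$, $p\in\Z^2$. The operator $h=1-\Delta$ has eigenvalues
$h(p)=\langle p\rangle^2$. On the Fock space $\gF=\bigoplus_{n\ge0}\gH^{\otimes_sn}$, we denote by
$\cN$ the number operator and by $\dG(h)=\bigoplus_n\sum_{j\le n}h_j$ the second quantization of $h$.
A symmetric function of the configuration $X=(x_1,\dots,x_n)$, $n\ge0$, is identified with the
corresponding multiplication operator on $\gF$.

A state is an operator $\Gamma\ge0$ on $\gF$ with trace one. If $\Gamma_n$ is its compression to the
$n$-particle sector, its reduced density matrices are
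\[
\Gamma^{(k)}=\sum_{n\ge k}\binom nk\Tr_{k+1\to n}\Gamma_n .
\]
We write $\cH(\Gamma,\Gamma')=\Tr\Gamma(\log\Gamma-\log\Gamma')$ for the relative entropy and $\gS^p$
for the Schatten classes.

\paragraph{Free Gibbs state.}
Let $\HH_0=\lambda\dG(h)$, $Z_0=\Tr e^{-\HH_0}$ and $\Gamma_0=Z_0^{-1}e^{-\HH_0}$. The occupation
numbers, the mean particle number and the rescaled density of $\Gamma_0$ are
\[
n_p=\frac1{e^{\lambda h(p)}-1},\qquad N_0=\sum_{p\in\Z^2}n_p,\qquad \varrho=\frac{\lambda N_0}{(2\pi)^2}.
\]

\subsection{Renormalized interaction and Gibbs state}
Let $p_t(x)=(2\pi)^{-2}\sum_ke^{-t|k|^2}e^{\ii k\cdot x}>0$ be the heat kernel on $\T^2$. Let $\sigma$
be the probability measure on $(0,\infty)$ proportional to $t^{\beta/2-1}e^{-t}\d t$. Since
$\int e^{-t|k|^2}\d\sigma(t)=\langle k\rangle^{-\beta}$, the kernel of $h^{-\beta/2}$ is
\begin{equation}\label{eq:subordination}
v=\int_0^\infty p_t\d\sigma(t).
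\end{equation}
In particular $v\ge0$ and $\int v=1$. The renormalized interaction of \cite{NZZ26} is
\[
\Wre=\lambda^2\sum_{i<j}v(x_i-x_j)+\frac{\lambda^2(1-2N_0)}{2(2\pi)^2}\,\cN+\frac{\lambda^2N_0^2}{2(2\pi)^2}.
\]
In terms of $\varrho$, this reads
\begin{equation}\label{eq:W}
\Wre=\frac{\lambda^2}2\sum_{i\ne j}v(x_i-x_j)-\varrho\lambda\cN+2\pi^2\varrho^2+\frac{\lambda^2\cN}{8\pi^2}.
\end{equation}
In each sector $\Wre$ is integrable and bounded below, and we define $\Hre=\HH_0+\Wre$ as a sum of
quadratic forms. We put
\[
\Zre=\Tr e^{-\Hre},\qquad \Gamma_\lambda=(\Zre)^{-1}e^{-\Hre}.
\]
The trace is finite by Proposition~\ref{prop:stability} below.

\subsection{Classical Gibbs measure and main result}
For an even function $w\in L^1(\T^2)$ with $\widehat w(k)=\int w(x)e^{-\ii k\cdot x}\d x\ge0$, we use
the Hilbert seminorm
\[
\|f\|_w^2:=\iint w(x-y)f(x)f(y)\d x\d y=\sum_{k\in\Z^2}\widehat w(k)\Big|\int e_kf\Big|^2 .
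\]
Here $f$ is a real continuous function or, if $w$ is smooth, a finite signed measure. Note that
$\|\cdot\|_v$ is the norm of $H^{-\beta/2}(\T^2)$.

Let $(g_p)_{p\in\Z^2}$ be independent standard complex Gaussian variables, with $\E|g_p|^2=1$. Then
$\mu_0$ is the law of the random distribution $u=\sum_p\langle p\rangle^{-1}g_pe_p$. Call a sequence
$a=(a_p)$ a \emph{regularization} if it decays rapidly and $0\le a_p\le\langle p\rangle^{-1}$. It
defines an almost surely smooth field and its energy,
\[
u_a=\sum_pa_pg_pe_p,\qquad D[a]=\frac12\big\||u_a|^2-\E|u_a|^2\big\|_v^2 .
\]

\begin{lemma}[Classical interaction]\label{lem:D}
There is an integrable random variable $D=D(u)\ge0$ such that $D[a]\to D$ in $L^1$ along every sequence
of regularizations for which $a_p\to\langle p\rangle^{-1}$ for each $p$.
\end{lemma}

The proof is in Appendix~\ref{app}. The choice
$a_p=\langle p\rangle^{-1}\mathbf 1_{\{h(p)\le\Lambda^2\}}$, $\Lambda\to\infty$, gives the Hartree
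functionals by which $D$ is defined in \cite{NZZ26}. We set
\[
\zcl=\E e^{-D}\in(0,1],\qquad \d\nu=\zcl^{-1}e^{-D}\d\mu_0,\qquad
\gamma_\nu^{(k)}=\int\proj{u^{\otimes k}}\d\nu(u).
\]
The last integral is defined through its matrix elements in the Fourier basis.

\begin{theorem}[Main result]\label{thm:main}
Let $\beta>0$. In the limit $\lambda\downarrow0$:
\begin{enumerate}
\item $-\log(\Zre/Z_0)\to-\log\zcl$.
\item For every $k\ge1$, $\;k!\lambda^k\Gamma_\lambda^{(k)}\to\gamma_\nu^{(k)}$ in
$\gS^2(\gH^{\otimes_sk})$.
\end{enumerate}
\end{theorem}

For $\frac32<\beta\le2$ this is \cite[Theorem~2.1]{NZZ26}.

\paragraph{Strategy of proof.}
We compare the gas with the classical model in the regularization $a_p=(\lambda n_p)^{1/2}$, for which
we write
\[
u_\lambda=\sum_p(\lambda n_p)^{1/2}g_pe_p,\qquad
D_\lambda=\frac12\big\||u_\lambda|^2-\varrho\big\|_v^2,\qquad
z_\lambda=\E e^{-D_\lambda},\qquad F_\lambda=z_\lambda^{-1}e^{-D_\lambda}.
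\]
Each $u_\lambda(x)$ is a centered complex Gaussian variable with variance $\varrho$. We have
$\lambda n_p\le h(p)^{-1}$ and $\lambda n_p\to h(p)^{-1}$. Since $e^{-x}$ is $1$-Lipschitz on
$[0,\infty)$, Lemma~\ref{lem:D} gives
\begin{equation}\label{eq:classical}
z_\lambda\to\zcl>0,\qquad 0\le F_\lambda\le z_\lambda^{-1}\le C,\qquad
F_\lambda\to\zcl^{-1}e^{-D}\quad\text{in $L^1$, hence in $L^2$}.
\end{equation}
Section~\ref{sec:apriori} bounds $\Wre$ from below by a square and records some coherent-state
identities. Section~\ref{sec:free} proves part (1) of the theorem and approximates $\Gamma_\lambda$ by
an explicit state. Section~\ref{sec:density} deduces part (2).

\paragraph{Quoted results.}
Apart from elementary functional analysis, we use three general inequalities.
\begin{itemize}
\item \emph{Golden--Thompson} \cite{Gol65,Tho65}, \cite[Chapter~8]{Sim05}. If $A$ is self-adjoint with
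$\Tr e^{-A}<\infty$, and $B$ is bounded and self-adjoint, then
\begin{equation}\label{eq:GT}
\Tr e^{-A-B}\le\Tr\big(e^{-A}e^{-B}\big).
\end{equation}
\item \emph{Monotonicity of the relative entropy} \cite{Uhl77}, \cite[Chapter~5]{OP93}. If $\xi$ is a
random unit vector in $\gF$ and $F\ge0$ is a bounded random variable with $\E F=1$, then
\begin{equation}\label{eq:mono}
\cH\big(\E[F\proj\xi],\,\E[\proj\xi]\big)\le\E[F\log F].
\end{equation}
This is monotonicity under the unital completely positive map $A\mapsto\langle\xi,A\xi\rangle$ from
bounded operators to bounded random variables.
\item \emph{Pinsker} \cite[Chapter~5]{OP93}. For any two states,
\begin{equation}\label{eq:Pinsker}
\|\Gamma-\Gamma'\|_{\gS^1}^2\le2\,\cH(\Gamma,\Gamma').
\end{equation}
\end{itemize}

\section{A priori estimates}\label{sec:apriori}

This section prepares the two free-energy bounds. Subsection~\ref{sec:stability} disposes of the
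singularity of $v$. Subsection~\ref{sec:coherent} computes the expectations that we need in coherent
states.

\subsection{Particle number and lower bound on the interaction}\label{sec:stability}

\begin{lemma}[Free particle number]\label{lem:number}
We have $\varrho\le CL$, and $\Tr(e^{t\lambda\cN}\Gamma_0)\le e^{CtL}$ for $0\le t\le\frac12$.
\end{lemma}

\begin{proof}
Let $0\le s\le\frac12$. From $h(p)-s\ge h(p)/2$ and $e^x-1\ge xe^{x/2}$ for $x\ge0$, we get
\[
\sum_{p\in\Z^2}\frac{\lambda}{e^{\lambda(h(p)-s)}-1}\le2\sum_{p\in\Z^2}\frac{e^{-\lambda h(p)/4}}{h(p)}\le CL .
\]
At $s=0$ the left side equals $(2\pi)^2\varrho$. For general $s$ it is the derivative of
$\log\Tr e^{-\HH_0+s\lambda\cN}=-\sum_p\log(1-e^{-\lambda(h(p)-s)})$. Integration over $[0,t]$ gives the
second claim.
\end{proof}

\begin{lemma}[Splitting of the potential]\label{lem:split}
We can write $v=w+r$ with even functions $w$ and $r$ such that $w$ is smooth, $\widehat w\ge0$,
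$r\ge0$, and
\[
w(0)\le C\lambda^{-1/2},\qquad \eps:=\int r\le C\lambda^{\beta/4}.
\]
\end{lemma}

\begin{proof}
Cut the integral \eqref{eq:subordination} at $\tau=\sqrt\lambda$, and let
$w=\int_\tau^\infty p_t\d\sigma(t)$ and $r=\int_0^\tau p_t\d\sigma(t)$. Then $r\ge0$ and
$0\le\widehat w(k)\le e^{-\tau|k|^2}$. Hence $w$ is smooth and $w(0)\le p_\tau(0)\le C/\tau$. Finally,
$\eps=\sigma((0,\tau))\le C\tau^{\beta/2}$.
\end{proof}

For a configuration $X=(x_1,\dots,x_n)$, let $m_X=\lambda\sum_j\delta_{x_j}$ be its rescaled empirical
density. For every real continuous function $\phi$,
\begin{equation}\label{eq:square}
\|m_X-\phi\|_w^2=\lambda^2\sum_{i\ne j}w(x_i-x_j)+\lambda^2w(0)\,n-2\lambda\sum_j(w*\phi)(x_j)+\|\phi\|_w^2 .
\end{equation}
We define
\[
S(X):=\|m_X-\varrho\|_w,\qquad \delta:=\eps\varrho+\tfrac12\lambda w(0).
\]
The two lemmas above show that
\begin{equation}\label{eq:errors}
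\delta L+\eps\varrho^2+\big(\lambda w(0)\varrho\big)^{1/2}+\lambda\varrho\le C\eta .
\end{equation}
In particular, $\delta\le1/L\le1/4$ for small $\lambda$.

\begin{proposition}[Reduction to a square]\label{prop:stability}
As functions of the configuration,
\begin{equation}\label{eq:stability}
\Wre\ge\tfrac12S^2-\delta\lambda\cN .
\end{equation}
Consequently $\Zre<\infty$, and for every $n\ge0$,
\begin{equation}\label{eq:sector}
\Tr\Gamma_{\lambda,n}\le\frac{Z_0}{\Zre}\,e^{\delta\lambda n}\Tr\Gamma_{0,n}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\phi=\varrho$ in \eqref{eq:square} and use $\int w=1-\eps$. Comparison with \eqref{eq:W} gives
the identity
\[
\Wre-\tfrac12S^2+\delta\lambda\cN
=\frac{\lambda^2}2\sum_{i\ne j}r(x_i-x_j)+2\pi^2\eps\varrho^2+\frac{\lambda^2\cN}{8\pi^2}.
\]
The right side is nonnegative, which proves \eqref{eq:stability}. In particular
$\Hre\ge\HH_0-\delta\lambda n$ on the $n$-particle sector. By the min-max principle, the trace of
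$e^{-\Hre}$ over this sector is at most $Z_0e^{\delta\lambda n}\Tr\Gamma_{0,n}$. These bounds are
summable in $n$ by Lemma~\ref{lem:number}, and they give \eqref{eq:sector}.
\end{proof}

\subsection{Coherent states}\label{sec:coherent}
To a continuous function $f:\T^2\to\mathbb C$, with $L^2$ norm $\|f\|$, we associate the unit vector
\[
\xi_f=e^{-\|f\|^2/(2\lambda)}\bigoplus_{n\ge0}\frac{f^{\otimes n}}{\sqrt{\lambda^nn!}}\in\gF .
\]

\begin{lemma}[Expectations in a coherent state]\label{lem:coherent}
For every $k\ge1$,
\begin{equation}\label{eq:coh-rdm}
k!\lambda^k\big(\proj{\xi_f}\big)^{(k)}=\proj{f^{\otimes k}} .
\end{equation}
Moreover, with $R_f(X):=\big\|m_X-|f|^2\big\|_w$,
\begin{align}
\langle\xi_f,\Wre\xi_f\rangle&=\frac12\big\||f|^2-\varrho\big\|_v^2+\frac{\lambda\|f\|^2}{8\pi^2},
\label{eq:coh-energy}\\
\langle\xi_f,R_f^2\,\xi_f\rangle&=\lambda w(0)\|f\|^2 .\label{eq:coh-variance}
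\end{align}
\end{lemma}

\begin{proof}
By definition, the left side of \eqref{eq:coh-rdm} is $\proj{f^{\otimes k}}$ times
$e^{-\|f\|^2/\lambda}\sum_{n\ge k}(\|f\|^2/\lambda)^{n-k}/(n-k)!=1$. The cases $k=1,2$ give, for
$\phi\in L^1(\T^2)$,
\[
\Big\langle\xi_f,\lambda\sum_j\phi(x_j)\,\xi_f\Big\rangle=\int\phi|f|^2,\qquad
\Big\langle\xi_f,\lambda^2\sum_{i\ne j}\phi(x_i-x_j)\,\xi_f\Big\rangle=\iint\phi(x-y)|f(x)|^2|f(y)|^2\d x\d y .
\]
Inserting these formulas into \eqref{eq:W} yields \eqref{eq:coh-energy}. Inserting them into
\eqref{eq:square} with $\phi=|f|^2$ yields \eqref{eq:coh-variance}, because the first, third and fourth
terms cancel.
\end{proof}

From now on $\xi:=\xi_{u_\lambda}$, which is a random unit vector.

\begin{lemma}[The free state as a Gaussian mixture]\label{lem:mixture}
We have $\Gamma_0=\E[\proj\xi]$.
\end{lemma}

\begin{proof}
Let $\alpha_p=n_p^{1/2}g_p$. The component of $\xi$ along the basis vector with occupation numbers
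$(\ell_p)$ is $\prod_pe^{-|\alpha_p|^2/2}\alpha_p^{\ell_p}/\sqrt{\ell_p!}$. The $\alpha_p$ are
independent, and polar coordinates give
\[
\E\Big[e^{-|\alpha_p|^2}\frac{\alpha_p^{\ell}\,\overline{\alpha_p}^{\,\ell'}}{\sqrt{\ell!\,\ell'!}}\Big]
=\delta_{\ell\ell'}\frac{n_p^\ell}{(1+n_p)^{\ell+1}}
=\delta_{\ell\ell'}\big(1-e^{-\lambda h(p)}\big)e^{-\lambda h(p)\ell}.
\]
Taking the product over $p$, we obtain the matrix elements of $\Gamma_0$.
\end{proof}

\section{Quantum free energy}\label{sec:free}

Lemma~\ref{lem:mixture} suggests the trial state
\begin{equation}\label{eq:trial}
\tG_\lambda:=\E\big[F_\lambda\proj\xi\big],\qquad\text{which satisfies}\qquad
\tG_\lambda\le z_\lambda^{-1}\Gamma_0 .
\end{equation}
The goal of this section is the following comparison. By \eqref{eq:classical}, it implies
Theorem~\ref{thm:main}\,(1).

\begin{theorem}[Comparison with the regularized classical model]\label{thm:comparison}
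We have
\[
\Big|\log\frac{\Zre}{Z_0}-\log z_\lambda\Big|\le C\eta,\qquad
\|\Gamma_\lambda-\tG_\lambda\|_{\gS^1}\le C\eta^{1/2}.
\]
\end{theorem}

\subsection{Free-energy lower bound}

\begin{proposition}[Upper bound on the partition function]\label{prop:lower}
We have $\Zre/Z_0\le z_\lambda+C\eta$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Passage to the free state.}
The right side of \eqref{eq:stability} is bounded on each sector. We apply the min-max principle and
then \eqref{eq:GT} in each sector, and sum over $n$. Since $0\le e^{-S^2/2}\le1$, this gives
\[
\frac{\Zre}{Z_0}\le\Tr\big(\Gamma_0\,e^{\delta\lambda\cN}e^{-S^2/2}\big)
\le\Tr\big(\Gamma_0\,e^{-S^2/2}\big)+\Tr\big(\Gamma_0(e^{\delta\lambda\cN}-1)\big).
\]
The last term is at most $e^{C\delta L}-1\le C\eta$, by Lemma~\ref{lem:number} and \eqref{eq:errors}.

\smallskip\noindent
\textbf{Step 2. From particles to the field.}
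Let $\phi_\lambda=|u_\lambda|^2-\varrho$. The triangle inequality gives
$\big|S(X)-\|\phi_\lambda\|_w\big|\le R_{u_\lambda}(X)$. The function $s\mapsto e^{-s^2/2}$ is
$1$-Lipschitz, so
\[
e^{-S(X)^2/2}\le e^{-\|\phi_\lambda\|_w^2/2}+R_{u_\lambda}(X).
\]
Take the expectation in the vector $\xi$, and then average over $u_\lambda$. By
Lemma~\ref{lem:mixture}, the Cauchy--Schwarz inequality and \eqref{eq:coh-variance},
\[
\Tr\big(\Gamma_0\,e^{-S^2/2}\big)\le\E e^{-\|\phi_\lambda\|_w^2/2}+\big(\lambda w(0)\,\E\|u_\lambda\|^2\big)^{1/2}.
\]
Since $\E\|u_\lambda\|^2=(2\pi)^2\varrho$, the last term is at most $C\eta$ by \eqref{eq:errors}.

\smallskip\noindent
\textbf{Step 3. Restoring the full potential.}
Young's inequality gives
$\big|\|\phi_\lambda\|_v^2-\|\phi_\lambda\|_w^2\big|\le\eps\|\phi_\lambda\|^2$. The variable
$|u_\lambda(x)|^2$ is exponentially distributed with mean $\varrho$, so
$\E\phi_\lambda(x)^2=\varrho^2$. Therefore
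\[
\E e^{-\|\phi_\lambda\|_w^2/2}\le\E e^{-\|\phi_\lambda\|_v^2/2}+\frac\eps2\,\E\|\phi_\lambda\|^2
=z_\lambda+2\pi^2\eps\varrho^2\le z_\lambda+C\eta .\qedhere
\]
\end{proof}

\subsection{Free-energy upper bound}

\begin{proposition}[Free energy of the trial state]\label{prop:upper}
We have
\[
\cH(\tG_\lambda,\Gamma_\lambda)\le\log\frac{\Zre}{Z_0}-\log z_\lambda+C\eta .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mixture} and \eqref{eq:mono},
\[
\cH(\tG_\lambda,\Gamma_0)\le\E[F_\lambda\log F_\lambda]=-\log z_\lambda-\E[F_\lambda D_\lambda].
\]
By \eqref{eq:coh-energy} and $F_\lambda\le C$,
\[
\Tr(\Wre\tG_\lambda)=\E[F_\lambda D_\lambda]+\frac{\lambda}{8\pi^2}\E\big[F_\lambda\|u_\lambda\|^2\big]
\le\E[F_\lambda D_\lambda]+C\lambda\varrho .
\]
The state $\tG_\lambda\le C\Gamma_0$ has finite kinetic energy, hence finite entropy and finite mean
particle number. By the last display and \eqref{eq:stability}, $\Tr(|\Wre|\tG_\lambda)$ is finite too.
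We may thus expand the logarithms of $\Gamma_\lambda$ and $\Gamma_0$ to get
\[
\cH(\tG_\lambda,\Gamma_\lambda)=\cH(\tG_\lambda,\Gamma_0)+\Tr(\Wre\tG_\lambda)+\log\frac{\Zre}{Z_0}.
\]
When we insert the two estimates, the terms $\E[F_\lambda D_\lambda]$ cancel. Finally,
$\lambda\varrho\le C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Since $z_\lambda^{-1}\le C$, Proposition~\ref{prop:lower} gives
$\log(\Zre/Z_0)-\log z_\lambda\le C\eta$. Proposition~\ref{prop:upper} and
$\cH(\tG_\lambda,\Gamma_\lambda)\ge0$ give $\log(\Zre/Z_0)-\log z_\lambda\ge-C\eta$. Together the two
propositions also give $\cH(\tG_\lambda,\Gamma_\lambda)\le C\eta$, and \eqref{eq:Pinsker} yields the
trace-norm bound.
\end{proof}

\section{Convergence of density matrices}\label{sec:density}

We prove Theorem~\ref{thm:main}\,(2) in two steps. First we replace $\Gamma_\lambda$ by the trial
state. By \eqref{eq:coh-rdm}, the density matrices of the latter are exactly the classical correlation
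operators
\begin{equation}\label{eq:gamma}
\gamma_\lambda^{(k)}:=k!\lambda^k\tG_\lambda^{(k)}=\E\big[F_\lambda\proj{u_\lambda^{\otimes k}}\big].
\end{equation}
Then we remove the regularization in \eqref{eq:gamma}.

\subsection{Reduction to the trial state}

\begin{proposition}[Trace-norm comparison of density matrices]\label{prop:rdm}
For every $k\ge1$,
\[
\big\|k!\lambda^k\Gamma_\lambda^{(k)}-\gamma_\lambda^{(k)}\big\|_{\gS^1}\le C_kL^k\eta^{1/4}.
\]
\end{proposition}

\begin{proof}
Let $d_n=\|\Gamma_{\lambda,n}-\tG_{\lambda,n}\|_{\gS^1}$. Taking the block-diagonal part of an operator
does not increase its trace norm, so Theorem~\ref{thm:comparison} gives $\sum_nd_n\le C\eta^{1/2}$. The
same theorem gives $Z_0/\Zre\le C$. Hence, by \eqref{eq:sector}, \eqref{eq:trial} and $\delta\le1/L$,
\[
d_n\le\Tr\Gamma_{\lambda,n}+\Tr\tG_{\lambda,n}\le Ce^{\lambda n/L}\Tr\Gamma_{0,n}.
\]
Using $(\lambda n)^{2k}\le(2k)!\,L^{2k}e^{\lambda n/L}$ and Lemma~\ref{lem:number} with $t=2/L$, we find
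\[
\sum_n(\lambda n)^{2k}d_n\le C_kL^{2k}\Tr\big(e^{2\lambda\cN/L}\Gamma_0\big)\le C_kL^{2k}.
\]
Partial traces do not increase the trace norm, and $k!\binom nk\le n^k$. Therefore
\[
k!\lambda^k\big\|\Gamma_\lambda^{(k)}-\tG_\lambda^{(k)}\big\|_{\gS^1}\le\sum_n(\lambda n)^kd_n
\le\Big(\sum_nd_n\Big)^{1/2}\Big(\sum_n(\lambda n)^{2k}d_n\Big)^{1/2}\le C_kL^k\eta^{1/4}.\qedhere
\]
\end{proof}

\subsection{Hilbert--Schmidt convergence}

\begin{proposition}[Removal of the regularization]\label{prop:HS}
For every $k\ge1$, the operator $\gamma_\nu^{(k)}$ is Hilbert--Schmidt, and
$\gamma_\lambda^{(k)}\to\gamma_\nu^{(k)}$ in $\gS^2$.
\end{proposition}

\begin{proof}
This is dominated convergence in $\gS^2$ (compare \cite[Theorem~2.16]{Sim05}), and we give the argument.
We extend all operators by zero to $\gH^{\otimes k}$ and use the basis
$e_{\mathbf p}=e_{p_1}\otimes\dots\otimes e_{p_k}$. By \eqref{eq:classical} and
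$\lambda n_p\to h(p)^{-1}$,
\begin{equation}\label{eq:weak}
\langle e_{\mathbf p},\gamma_\lambda^{(k)}e_{\mathbf q}\rangle
=\prod_{j=1}^k\big(\lambda n_{p_j}\,\lambda n_{q_j}\big)^{1/2}\;
\E\Big[F_\lambda\prod_{j=1}^kg_{p_j}\overline{g_{q_j}}\Big]
\longrightarrow\langle e_{\mathbf p},\gamma_\nu^{(k)}e_{\mathbf q}\rangle .
\end{equation}
Let $K=(h^{-1/2})^{\otimes k}$. This operator is diagonal in our basis, and it lies in $\gS^4$ because
$\Tr h^{-2}<\infty$. The bounds $F_\lambda\le C$ and $\lambda n_p\le h(p)^{-1}$, together with Wick's
formula, give
\[
0\le\gamma_\lambda^{(k)}\le C\,\E\big[\proj{u_\lambda^{\otimes k}}\big]\le Ck!\,K^2 .
\]
Thus $\gamma_\lambda^{(k)}=KB_\lambda K$ with $0\le B_\lambda\le C_k$. By \eqref{eq:weak}, $B_\lambda$
converges weakly to an operator $B$ with $0\le B\le C_k$, and $\gamma_\nu^{(k)}=KBK\in\gS^2$. If $P$
projects onto finitely many basis vectors, H\"older's inequality gives
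\[
\|K(B_\lambda-B)K\|_{\gS^2}\le\|PK(B_\lambda-B)KP\|_{\gS^2}+C_k\|(1-P)K\|_{\gS^4}\|K\|_{\gS^4}.
\]
For fixed $P$, the first term tends to zero by \eqref{eq:weak}. The second does not depend on
$\lambda$ and tends to zero as $P\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Theorem~\ref{thm:comparison} and $z_\lambda\to\zcl$. Part (2) follows from
Propositions~\ref{prop:rdm} and~\ref{prop:HS}, since $\|\cdot\|_{\gS^2}\le\|\cdot\|_{\gS^1}$ and
$L^k\eta^{1/4}\to0$.
\end{proof}

\appendix

\section{Construction of the classical interaction}\label{app}

For completeness we include the standard Gaussian computation behind the definition of $D$.

\begin{proof}[Proof of Lemma~\ref{lem:D}]
For a regularization $a$, let $\phi_a=|u_a|^2-\E|u_a|^2$. Then
\[
\int e_k\phi_a=\frac1{2\pi}\sum_pa_pa_{p+k}\big(g_p\overline{g_{p+k}}-\delta_{k,0}\big).
\]
By Wick's formula, the variables $g_p\overline{g_q}-\delta_{p,q}$, $(p,q)\in\Z^2\times\Z^2$, are
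orthonormal. Hence, for two regularizations $a$ and $b$,
\begin{equation}\label{eq:cauchy}
\E\|\phi_a-\phi_b\|_v^2=\frac1{(2\pi)^2}\sum_{p,q}\langle p-q\rangle^{-\beta}(a_pa_q-b_pb_q)^2 .
\end{equation}
The terms of this series are dominated by those of
\begin{equation}\label{eq:majorant}
\sum_{p,q}\langle p-q\rangle^{-\beta}\langle p\rangle^{-2}\langle q\rangle^{-2}
\le\big\|\langle\cdot\rangle^{-\beta}\big\|_{\ell^s}\big\|\langle\cdot\rangle^{-2}\big\|_{\ell^t}^2<\infty .
\end{equation}
Here we used Young's inequality, with any finite $s>\max\{1,2/\beta\}$ and $t=2s/(2s-1)>1$. By dominated
convergence, \eqref{eq:cauchy} tends to zero when $a_p$ and $b_p$ both tend to $\langle p\rangle^{-1}$
for each $p$. So $\phi_a$ converges in mean square in $H^{-\beta/2}$, to a limit $:\!|u|^2\!:$ that does
not depend on the sequence of regularizations. By the Cauchy--Schwarz inequality,
$D[a]=\frac12\|\phi_a\|_v^2$ converges in $L^1$ to $D:=\frac12\|:\!|u|^2\!:\|_v^2\ge0$.
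\end{proof}

\end{document}
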